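\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\rr}{\mathfrak r}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\ets}{\mathbin{\overset{\scriptscriptstyle\wedge}{*}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Dimension quotients in low degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Hartl--Mikhailov--Passi description of the fourth dimension subgroup of a central extension from one congruence in a free group ring. Their theorems on the third relative and the fifth dimension quotient also receive short proofs, the latter in a stronger form.
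\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a group $G$, write $\fg$ for the augmentation ideal of $\Z[G]$ and $\gamma_n(G)$ for the terms of the lower central series. The dimension subgroup $D_n(G)=G\cap(1+\fg^n)$ equals $\gamma_n(G)$ when $G$ is free or $n\le 3$, but Rips \cite{Rips} showed that the two can differ for $n=4$. The quotient $D_4(G)/\gamma_4(G)$ was then computed, in terms of suitably chosen generators, by Tahara \cite{Tahara} and Gupta \cite{Gupta}. A homological method going back to Passi \cite{Passi} works instead with the relative subgroups
\[ D_n(E,N)=E\cap(1+\mathfrak n\mathfrak e+\mathfrak e^n),\qquad N\trianglelefteq E. \]
Recently Tursunbaev \cite{Tur} has determined which Abelian groups occur as an $n$-th dimension quotient. Our concern is the different question of computing the quotient of a given group functorially.

Hartl, Mikhailov and Passi \cite{HMP} answered this question for $n=4$. For a central extension $N\hookrightarrow E\twoheadrightarrow G$, they showed that $D_4(E,N)\cap N$ is the image of the kernel of a map $\rho_2\colon H_2(G)\to P_2H_2(G)$ to polynomial homology. Their main theorem \cite[Theorem 4.2]{HMP} evaluates this kernel for every group $G$ of class at most two:
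\begin{equation}\label{intro}
\Ker\rho_2=\delta_1(\Ker\delta_2\cap\Ker\delta_3).
\end{equation}
Here the $\delta_i$ are given by explicit formulas on the exterior torsion square of $G_{ab}$. The proof in \cite{HMP} imports two structure theorems of Hartl \cite{H95,H96}, one for $H_2(G)$ and one for $\fg/\fg^3\ot_G\fg/\fg^3$, and compares them in a diagram with four rows. We know of no other proof of (\ref{intro}).

The aim of this paper is to prove (\ref{intro}) without computing either of these two groups. Write $G=F/R$ with $F$ free. We expand a single commutator $[r,b]$, $r\in R$, modulo $\rr\ff+\ff^4$. The expansion has three terms, and they are $\delta_1$, $\delta_2$ and $\delta_3$. The Poincar\'e--Birkhoff--Witt theorem separates the terms. This gives both inclusions in (\ref{intro}) and also shows that the $\delta_i$ are well defined. Only textbook facts about free groups, free Lie rings and $\Tor$ are assumed.

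Section \ref{functors} contains two lemmas of linear algebra. In section \ref{relative} the first of them yields the identification of $D_3(F,R)/R'\gamma_3(F)$ with the exterior torsion square \cite[Theorem 3.3]{HMP}. The original proof of that result uses Whitehead's functor, and a shorter one by Mikhailov and Passi \cite{MP16} uses K\"ock's theorem \cite{Kock} on Koszul complexes; ours amounts to taking the upper triangular part of a skew-symmetric matrix. Formula (\ref{intro}) is proved in section \ref{fourth} (Theorem \ref{main}). Section \ref{fifth} treats the criterion for $D_5(G)=\gamma_5(G)$ obtained in \cite[Theorem 8.1]{HMP} from two spectral sequences. We show directly that weaker hypotheses give $D_n(G)=\gamma_n(G)$ for all $n$ (Theorem \ref{five}).

Several ideas below are not ours. The use of the Poincar\'e--Birkhoff--Witt splitting and the description of $\Ker\delta_3$ (Lemma \ref{even}) come from \cite{HMP}; we include proofs of both. Calculation modulo $\rr\ff+\ff^n$, including the device of Lemma \ref{absorb}, is the method of \cite{Gupta}, where $\delta_3$ appears as a divisibility condition (see also \cite[Theorem 2]{MP16}). The passage from $D_4(F,R)$ to $D_3(F,R)$ was used in \cite{MP19} and \cite{M24} to express the fourth dimension quotient through limits over presentations.

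\section{Tensor functors}\label{functors}

Let $A=D/C$ be an Abelian group, with $D$ free Abelian. We often write the product of the tensor ring as juxtaposition.

\medskip\noindent{\bf The exterior torsion square.}
Inside $D\ot D$ put $W=(C\ot D)\cap(D\ot C)$. Then
\[ \Tor(A,A)=\Ker(C\ot A\to D\ot A)=W/(C\ot C). \]
This group is generated by the symbols $\tau_m(x,y)$, where $m>0$ and $mx=my=0$. If $a,b\in D$ lift $x,y$, the symbol is the class of $ma\ot b$ (see \cite[V.6]{ML}). The \emph{exterior torsion square} $A\ets A$ is the quotient of $\Tor(A,A)$ by all $\tau_m(x,x)$. We keep the notation $\tau_m(x,y)$ in the quotient, where $\tau_m(y,x)=-\tau_m(x,y)$.

Let $\alpha(a\ot b)=a\ot b-b\ot a$, and let $W^-$ be the group of skew-symmetric tensors in $C\ot D$. Note that $W^-\subseteq W$.

\begin{lemma}\label{matrix}
The map $\alpha$ induces an isomorphism $A\ets A\cong W^-/\alpha(C\ot C)$.
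\end{lemma}

\begin{proof}
It suffices to show that $\alpha\colon W\to W^-$ is onto, with kernel generated by the tensors $ma\ot a$, $ma\in C$. An element of $W$ involves only finitely many elements of $C$ and $D$, so we may suppose $D$ has finite rank. Choose a basis $e_i$ of $D$ with $C=\sum\Z\,o_ie_i$. Then $W$ consists of the integer matrices whose $(i,j)$ entry is a multiple of $m_{ij}=\operatorname{lcm}(o_i,o_j)$. A skew-symmetric matrix of this kind is the image under $\alpha$ of its upper triangular part. A symmetric one is an integral combination of the tensors $m_{ij}(e_i+e_j)\ot(e_i+e_j)$ and $o_ie_i\ot e_i$.
\end{proof}

\noindent{\bf Lie powers.}
Let $L_n(A)$ be the component of degree $n$ of the free Lie ring on $A$. It is the quotient of $L_n(D)$ by the brackets having an entry in $C$.

\begin{lemma}\label{pbw}
The natural maps
\[ L_n(A)\to A^{\ot n},\qquad L_3(A)\oplus(L_2(A)\ot A)\to A^{\ot3} \]
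are injective.
\end{lemma}

\begin{proof}
The functors commute with direct limits, so we may use a finite basis $e_i$ as above. The Poincar\'e--Birkhoff--Witt theorem says that the ordered products of the elements of a multihomogeneous basis of $L(D)$ form a basis of the tensor ring of $D$ \cite[Chapter 5]{MKS}. Order the basis by decreasing degree. It follows that, for $D$ in place of $A$, both maps are split injective in each multidegree. The maps for $A$ arise by reducing each multidegree modulo the greatest common divisor of those $o_i$ for which $e_i$ occurs in it. Split injections survive this reduction.
\end{proof}

\section{Relative dimension subgroups and the Schur multiplier}\label{relative}

Let $G=F/R$ with $F$ free, and put
\[ \rr=(R-1)\Z[F],\qquad D=F/F',\qquad C=RF'/F',\qquad A=D/C=G_{ab}. \]
Our commutators are $[a,b]=aba^{-1}b^{-1}$. We use the following classical facts; see \cite{Gruenberg,Gupta,MKS}.
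\begin{enumerate}
\item[(F1)] The ideal $\ff$ is a free left $\Z[F]$-module on the elements $x-1$, where $x$ runs over a basis of $F$.
\item[(F2)] (Magnus, Witt) $D_n(F)=\gamma_n(F)$, and $w\mapsto w-1$ identifies the quotient $\gamma_n(F)/\gamma_{n+1}(F)$ with $L_n(D)\subseteq D^{\ot n}=\ff^n/\ff^{n+1}$.
\item[(F3)] The map $r\mapsto r-1$ induces an isomorphism $R/R'\cong\rr/\rr\ff$ of left $G$-modules.
\end{enumerate}
By (F3), for $r\in R$ and $b\in F$,
\begin{equation}\label{action}
[r,b]-1\equiv-(b-1)(r-1)\pmod{\rr\ff},
\end{equation}
and $R/[R,F]\cong\rr/(\rr\ff+\ff\rr)$.

\begin{theorem}[{\cite[Theorem 3.3]{HMP}}]\label{three}
The assignment $\tau_m(\bar a,\bar b)\mapsto[a^m,b]$ defines a natural isomorphism
\[ A\ets A\cong D_3(F,R)/R'\gamma_3(F). \]
\end{theorem}

\begin{proof}
The image of $\rr\ff$ in $\ff^2/\ff^3=D\ot D$ is $C\ot D$, and $L_2(D)$ consists of the skew-symmetric tensors. So (F2) identifies $D_3(F,R)/\gamma_3(F)$ with $W^-$, the subgroup $R'\gamma_3(F)/\gamma_3(F)$ with $\alpha(C\ot C)$, and $[a^m,b]$ with $\alpha(ma\ot b)$. Now apply Lemma \ref{matrix}.
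\end{proof}

\begin{lemma}\label{absorb}
If $T\subseteq R$ is normal in $F$ and $\mathfrak t=(T-1)\Z[F]$, then
\[ F\cap(1+\mathfrak t+\rr\ff+\ff^n)=T\,D_n(F,R). \]
\end{lemma}

\begin{proof}
Let $w$ lie in the left side. By (F3) for $T$, there is $s\in T$ with $w-1\equiv s-1$ modulo $\rr\ff+\ff^n$. Hence $s^{-1}w\in D_n(F,R)$. The other inclusion is clear.
\end{proof}

\noindent{\bf Polynomial homology.}
The group $H_2(G)$ is the middle homology of the piece $\fg^{\ot3}\to\fg^{\ot2}\to\fg$ of the normalized bar complex. With $P_n=\fg/\fg^{n+1}$, the group $P_nH_2(G)$ is defined as the middle homology of the quotient complex
\[ P_n\ot P_n\ot P_{n+1}\to P_n\ot P_{n+1}\to P_{n+1}. \]
The projection induces $\rho_n\colon H_2(G)\to P_nH_2(G)$, written $\rho^G_{n*}$ in \cite{HMP}.

Since $\ff\ot_F\ff=\ff^2$ by (F1), the cokernels of the left-hand differentials of the two complexes are
\[ \fg\ot_G\fg=\ff^2/(\rr\ff+\ff\rr)\qquad\text{and}\qquad \ff^2/(\rr\ff+\ff\rr+\ff^{n+2}). \]
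Thus $H_2(G)=(\rr\cap\ff^2)/(\rr\ff+\ff\rr)$, which we identify with $(R\cap F')/[R,F]$ by $w\mapsto w-1$. We obtain
\begin{equation}\label{kernel}
\Ker\rho_n=\frac{R\cap(1+\rr\ff+\ff\rr+\ff^{n+2})}{[R,F]}
=\frac{[R,F]\,\bigl(R\cap D_{n+2}(F,R)\bigr)}{[R,F]}.
\end{equation}
The second equality is Lemma \ref{absorb} for $T=[R,F]$, because then $\mathfrak t+\rr\ff=\ff\rr+\rr\ff$ by (\ref{action}).

Any central extension $N\hookrightarrow E\twoheadrightarrow G$ can be written as $E=F/T$, $N=R/T$ with $[R,F]\subseteq T\subseteq R$. Let $\kappa\colon(R\cap F')/[R,F]\to R/T$ be the canonical map $H_2(G)\to N$. Lemma \ref{absorb} says that $D_n(E,N)$ is the image of $D_n(F,R)$. With (\ref{kernel}) this gives \cite[Theorem 3.8]{HMP}:
\begin{equation}\label{central}
D_{n+2}(E,N)\cap N=\kappa(\Ker\rho_n).
\end{equation}

\section{The fourth dimension quotient}\label{fourth}

In this section $G$ has class at most two, that is, $\gamma_3(F)\subseteq R$. By Theorem \ref{three},
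\begin{equation}\label{inR}
D_4(F,R)\subseteq D_3(F,R)\subseteq[R,F]\gamma_3(F)\subseteq R\cap F'.
\end{equation}
Let $c\colon L_2(A)=F'/[R,F]\gamma_3(F)\twoheadrightarrow G'$ be the commutator map. Its kernel $K$ is the image of $R\cap F'$. The subgroup $[R,F]$ contains $\gamma_4(F)$ and every triple commutator with an entry in $R$. So the inclusion $\gamma_3(F)\subseteq R\cap F'$ induces a homomorphism $\lambda\colon L_3(A)\to H_2(G)$.

By a \emph{triple} we mean $(x,m,y)$ with $x,y\in A$, $m>0$ and $mx=my=0$, together with a choice of lifts $\tilde x,\tilde y\in G$ and of elements $f_mx,f_my\in L_2(A)$ such that $c(f_mx)=\tilde x^m$ and $c(f_my)=\tilde y^m$. To a triple we attach
\begin{align*}
d_1&=[y,f_mx]&&\in L_3(A),\\
d_2&=f_my\ot x-f_mx\ot y&&\in L_2(A)\ot A,\\
d_3&=\tbinom m2(yxx-yyx)&&\in A^{\ot3},
\end{align*}
and the images of these elements under $\lambda$, under $c\ot1$, and in the symmetric cube:
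\begin{align*}
\delta_1&=\lambda[y,f_mx]&&\in H_2(G),\\
\delta_2&=\tilde y^m\ot x-\tilde x^m\ot y&&\in G'\ot A,\\
\delta_3&=\tbinom m2(x^2y-xy^2)&&\in SP^3(A).
\end{align*}
Our $\delta_1$ is the composite $\overline{\nu i}\,\delta_1$ of \cite{HMP}, and in $\delta_2$ we have exchanged the two tensor factors.

Call a triple, or the symbol $\tau_m(x,y)$, \emph{even} if $x$ or $y$ lies in $2A$. An even triple has $d_3=0$, since $m$ divides $2\binom m2$.

\begin{theorem}[{\cite[Theorem 4.2]{HMP}}]\label{main}
Let $G$ be any group of class at most two. The formula for $\delta_3$ defines a homomorphism on $A\ets A$ whose kernel is generated by the even symbols. The formulas for $\delta_1$ and $\delta_2$, applied to these generators, define homomorphisms on $\Ker\delta_3$, and
\[ \Ker\rho_2=\delta_1(\Ker\delta_2\cap\Ker\delta_3). \]
\end{theorem}

\noindent{\bf Remark.} In \cite{HMP} the formulas for $\delta_1,\delta_2$ are written on all of $A\ets A$. Only their values on $\Ker\delta_3$ enter the theorem, and the proof there also computes these values on even symbols. The restriction is needed. If $G$ is dihedral of order $8$, generated by involutions $\tilde x,\tilde y$, then $\tau_2(x,y)=\tau_2(x+y,y)$, but the formula for $\delta_2$ gives $0$ on the first symbol and $(\tilde x\tilde y)^2\ot y\ne0$ on the second.

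\medskip
We record the consequences for dimension subgroups before giving the proof.

\begin{cor}
We have $2\Ker\rho_2=0$ and $\Ker\rho_2\subseteq2\operatorname{Im}\lambda$. For every central extension $N\hookrightarrow E\twoheadrightarrow G$,
\[ D_4(E,N)=\kappa\delta_1(\Ker\delta_2\cap\Ker\delta_3). \]
For every group $H$, the group $D_4(H)/\gamma_4(H)$ is a subquotient of $H_{ab}\ets H_{ab}$ of exponent at most two.
\end{cor}

\begin{proof}
Since $\lambda[K,A]=0$, we may define $\beta\colon G'\ot A\to H_2(G)$ by $\beta(c(u)\ot x)=\lambda[u,x]$. On an even symbol,
\[ \beta\delta_2\tau_m(x,y)=\delta_1\tau_m(x,y)-\delta_1\tau_m(y,x)=2\delta_1\tau_m(x,y). \]
Hence $2\delta_1$ vanishes on $\Ker\delta_2$. By skew-symmetry, $\Ker\delta_3$ is generated by the symbols with $y\in2A$, and $\delta_1$ sends these into $2\operatorname{Im}\lambda$. The formula for $D_4(E,N)$ follows from (\ref{central}) and (\ref{inR}). Finally, take $E=H/\gamma_4(H)$ and $N=\gamma_3(E)$, so that $D_4(E,N)=D_4(H)/\gamma_4(H)$.
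\end{proof}

\noindent{\bf The congruence.}
Put $J=\rr\ff+\ff^4$, and let $\pi\colon\ff^3\to D^{\ot3}\to A^{\ot3}$ be the projection. Write $KA$ for the image of $K\ot A$ in $A^{\ot3}$. By (F1) we have $J\cap\ff^3=(\rr\cap\ff^2)\ff+\ff^4$. By (F2) and (F3) we have $\rr\cap\ff^2=(R\cap F'-1)+\rr\ff$. Therefore
\begin{equation}\label{KA}
\pi(J\cap\ff^3)=KA.
\end{equation}

Given a triple, lift $\tilde x,\tilde y$ to $a,b\in F$, and lift $f_mx,f_my$ to $u,v\in F'$. Let $X,Y,U,V$ stand for $a-1$, $b-1$, $u-1$, $v-1$. Both $r=a^mu^{-1}$ and $b^mv^{-1}$ lie in $R$, and the binomial theorem gives
\[ r-1\equiv mX+\tbinom m2X^2-U\pmod{\ff^3},\qquad mY\equiv V-\tbinom m2Y^2\pmod{\rr+\ff^3}. \]
Substituting these in (\ref{action}), we find that modulo $J$
\begin{equation}\label{congruence}
[r,b]-1\equiv(YU-UY)-(VX-UY)-\tbinom m2(YX^2-Y^2X).
\end{equation}
The right side lies in $\ff^3$, and $\pi$ maps it to $d_1-d_2-d_3$.

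Now let $\xi$ be a formal integral combination of triples, and extend the $d_i$ and $\delta_i$ additively to such combinations. We say that $\xi$ \emph{represents} the corresponding combination of symbols in $A\ets A$, and that $\xi$ is even if all its triples are. Let $h_\xi\in[R,F]$ be the corresponding product of powers of the commutators $[r,b]$. By (F3) and (\ref{congruence}), there is $\theta_\xi\in\ff^3$ with
\begin{equation}\label{sum}
h_\xi-1\equiv\theta_\xi\pmod J,\qquad \pi\theta_\xi=d_1\xi-d_2\xi-d_3\xi.
\end{equation}

\begin{prop}\label{key}
Let $w\in D_4(F,R)$, and let $\xi$ represent the element of $A\ets A$ which corresponds to $w$ under Theorem \ref{three}. Then $\delta_3\xi=0$. If $\xi$ is even, then also $\delta_2\xi=0$, and the class of $w$ in $H_2(G)$ is $-\delta_1\xi$.
\end{prop}

\begin{proof}
Since $[r,b]\equiv[a^m,b]$ modulo $\gamma_3(F)$, we have $w\in R'z^{-1}h_\xi$ for some $z\in\gamma_3(F)$. Let $\bar z$ be the image of $z$ in $L_3(A)$. The class of $w$ in $H_2(G)$ is then $-\lambda\bar z$. By (F3) and (\ref{sum}),
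\[ \theta_\xi-(z-1)\equiv w-1\equiv0\pmod J. \]
So (\ref{KA}) gives
\[ (d_1\xi-\bar z)-d_2\xi-d_3\xi\in KA. \]
Projecting to $SP^3(A)$ leaves $\delta_3\xi=0$. If $\xi$ is even, then $d_3\xi=0$. Lemma \ref{pbw} now shows that $\bar z=d_1\xi$ and that $d_2\xi$ lies in the image of $K\ot A$ in $L_2(A)\ot A$. That image is $\Ker(c\ot1)$.
\end{proof}

Take $w=1$ in the proposition. It then says that $\delta_3$ vanishes on every combination representing $0$, and that $\delta_1$ and $\delta_2$ vanish on every even one. So $\delta_3$ is a well-defined homomorphism on $A\ets A$, and $\delta_1,\delta_2$ are well-defined homomorphisms on the subgroup generated by the even symbols. As $G$ may be any Abelian group, $\delta_3$ exists for every $A$ and is natural in $A$.

\begin{lemma}[{\cite[Lemma 4.4]{HMP}}]\label{even}
The even symbols generate $\Ker\delta_3$.
\end{lemma}

\begin{proof}
They lie in $\Ker\delta_3$ because $d_3=0$ on them. For the converse we may assume, by passing to direct limits, that $A$ is a finite direct sum $\bigoplus(\Z/o_i)e_i$ with $o_1\mid o_2\mid\cdots$. The description of $W$ in Lemma \ref{matrix} shows that $A\ets A$ is generated by the symbols
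\[ t_{ij}=\tau_{o_i}\bigl(e_i,(o_j/o_i)e_j\bigr),\qquad i<j,\quad o_j\ne0. \]
Each $2t_{ij}$ is an even symbol. So is $t_{ij}$, except possibly when $o_i$ is even and $o_j/o_i$ is odd. Modulo even symbols, an element of $\Ker\delta_3$ is therefore a sum $t$ of distinct $t_{ij}$ of this exceptional kind. If $t_{ij}$ occurs in $t$, the coefficient of $e_i^2e_j$ in $\delta_3t$ is $\binom{o_i}2o_j/o_i\equiv o_i/2\pmod{o_i}$. But this monomial generates a direct summand of $SP^3(A)$ of order $o_i$. Hence the sum is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the formula for $\Ker\rho_2$ remains. By (\ref{kernel}), an element of $\Ker\rho_2$ is the class of some $w\in D_4(F,R)$. By Proposition \ref{key}, the corresponding element of $A\ets A$ lies in $\Ker\delta_3$, so it has an even representative $\xi$. The same proposition shows that $\delta_2(-\xi)=0$ and that the class of $w$ is $\delta_1(-\xi)$.

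Conversely, let $\xi$ be even with $\delta_2\xi=0$, and choose $z\in\gamma_3(F)$ with $\bar z=d_1\xi$. Then $\pi(z-1-\theta_\xi)=d_2\xi\in KA$. By (\ref{KA}), $z-1-\theta_\xi\in J+\Ker\pi$. The ideal $J+\ff\rr$ contains $\Ker\pi=\rr\ff^2+\ff\rr\ff+\ff^2\rr+\ff^4$. It also contains $\theta_\xi$, by (\ref{sum}), since $h_\xi\in[R,F]$. So $z-1\in J+\ff\rr$, and by (\ref{kernel}) the class $\delta_1\xi$ of $z$ lies in $\Ker\rho_2$.
\end{proof}

\section{The fifth dimension quotient}\label{fifth}

Let $S_3(A)=A^{\ot3}/L_3(A)$. Its first Dold--Puppe derived functor $\mathcal D_1S_3(A)$ is the first homology of $S_3(B_\bullet)$, where $\varepsilon\colon B_\bullet\to A$ is a simplicial resolution by free Abelian groups and the differential is the alternating sum of the faces $\partial_i$. According to \cite[Theorem 8.1]{HMP}, $D_5(G)=\gamma_5(G)$ whenever $H_2(G)$, $G_{ab}\ets G_{ab}$ and $\mathcal D_1S_3(G_{ab})$ all vanish. That statement is contained in the following one.

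\begin{theorem}\label{five}
If $H_2(G,\Q)=0$ and $\mathcal D_1S_3(G_{ab})=0$, then $D_n(G)=\gamma_n(G)$ for all $n$.
\end{theorem}

The point is that the second hypothesis removes all torsion from the problem.

\begin{lemma}\label{torsion}
If $\mathcal D_1S_3(A)=0$, then $A^{\ot n}$ is torsion-free for all $n\ge2$.
\end{lemma}

\begin{proof}
Put $C=\Ker(B_0\to A)$ and $\partial=\partial_0-\partial_1\colon B_1\to C$. Define $\varphi\colon B_1^{\ot3}\to C\ot A\ot A$ by
\[ \varphi(p\ot q\ot r)=\partial p\ot\varepsilon q\ot\varepsilon r-\partial r\ot\varepsilon q\ot\varepsilon p. \]
This map kills $L_3(B_1)$, since $[[p,q],r]$ is invariant under reversal of words. It kills boundaries, since $\varepsilon\partial_i=\varepsilon$ and $\partial(\partial_0-\partial_1+\partial_2)=0$. By hypothesis it therefore kills all cycles.

Let $x\in A$ have finite order $m$, let $y\in A$, and lift them to $a,b\in B_0$. Choose $p\in B_1$ with $\partial_0p=ma$ and $\partial_1p=0$. Both faces vanish on $(p\ot s_0a-s_0a\ot p)\ot s_0b$, where $s_0$ is the degeneracy. Applying $\varphi$ gives $ma\ot x\ot y=0$ in $C\ot A\ot A$. This element is the image of the $m$-torsion element $x\ot y$ under the map
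\[ \Tor(\Z/m,A\ot A)\to\Tor(A,A\ot A)\subseteq C\ot A\ot A \]
induced by $\Z/m\cong\langle x\rangle\subseteq A$. The map is injective, because $\Tor$ is left exact. So $x\ot y=0$. Consequently, for $n\ge 2$, the group $A^{\ot n}$ is unchanged when $A$ is divided by its torsion subgroup, and so it is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
What is left is a standard argument in the manner of Stallings \cite{Stallings}. Let $A=G_{ab}$, and let $I$ be the augmentation ideal of $\Q[G]$. The module $\Q[G]/I^n$ has a finite filtration whose quotients are trivial $\Q[G]$-modules. Hence
\[ \Tor_1^{\Q[G]}(I,\Q[G]/I^n)=H_2(G,\Q[G]/I^n)=0, \]
and multiplication $I\ot_GI^n\to I^{n+1}$ is bijective for all $n$. It follows that $I^{n+1}/I^{n+2}\cong I/I^2\ot I^n/I^{n+1}$, and by induction $I^n/I^{n+1}\cong A^{\ot n}\ot\Q$.

For $n\ge2$, Lemmas \ref{pbw} and \ref{torsion} now show that the composite
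\[ L_n(A)\twoheadrightarrow\gamma_n(G)/\gamma_{n+1}(G)\to I^n/I^{n+1}\cong A^{\ot n}\ot\Q \]
is injective. Thus $\gamma_n(G)\cap D_{n+1}(G)=\gamma_{n+1}(G)$. The theorem follows by induction from $D_2(G)=\gamma_2(G)$.
\end{proof}

\end{document}
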